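\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tloc}{T_{\mathrm{loc}}}

\title{A Short Proof of Uniform Resolvent Estimates on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickman's uniform $L^p$ resolvent estimates on the flat torus are deduced directly from the euclidean resolvent inequality and $\ell^2$-decoupling. The multidimensional Weyl sum estimates behind the sharpest form of his result are replaced by the vanishing of a $2 \times 2$ determinant, which also gives a larger region in every dimension.
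\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 3$ and let $\Delta_{\T^n}$ denote the Laplacian on $\T^n := \R^n/\Z^n$. This note concerns the inequality
\begin{equation}\label{resolvent}
    \|u\|_{L^{\frac{2n}{n-2}}(\T^n)} \leq C \|(\Delta_{\T^n} + z)u\|_{L^{\frac{2n}{n+2}}(\T^n)}, \qquad z = (\lambda + i\mu)^2,
\end{equation}
where $\lambda \geq 1$, $\mu \in \R$ and $C$ is required to be independent of $u$ and $z$. On $\R^n$ the corresponding bound holds for every $z$, by a theorem of Kenig, Ruiz and Sogge~\cite{KRS}. On the torus it fails near the eigenvalues, and one asks how quickly $|\mu|$ may decay as $\lambda$ grows.

The range $|\mu| \geq 1$ is due to Shen~\cite{Shen}, and was extended to all compact manifolds by Dos Santos Ferreira, Kenig and Salo~\cite{DKS}. Bourgain, Shao, Sogge and Yao~\cite{BSSY} obtained a power gain on the torus, with an exponent which tends to zero as $n \to \infty$. Hickman then found an exponent which works in all dimensions.

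\begin{theorem}[Hickman~\cite{Hickman}]\label{main theorem}
For every $\varepsilon > 0$, inequality~\eqref{resolvent} holds with $C = C(n,\varepsilon)$ throughout the range $\lambda \geq 1$, $|\mu| \geq \lambda^{-1/3+\varepsilon}$.
\end{theorem}

By means of M\"uller's exponential sum estimates~\cite{Muller}, it is further shown in~\cite{Hickman} that $1/3$ can be raised to
\begin{equation*}
    \beta_n := \frac13 + \frac{n}{3(21n^2 - n - 24)}.
\end{equation*}
Since $\beta_n \leq 55/162 < 3/8$, this refinement is contained in the next statement.

\begin{theorem}\label{refined theorem}
Inequality~\eqref{resolvent} holds with $C = C(n)$ throughout the range $\lambda \geq 1$, $|\mu| \geq \lambda^{-3/8}$.
\end{theorem}

The aim here is to give a short proof of both theorems; no record is claimed for the exponent $3/8$. Indeed, by~\cite{BSSY} the problem is equivalent to one about thin spectral projectors, which Germain and Rydin Myerson~\cite{GRM} studied, up to $\varepsilon$-losses, by combining decoupling with the geometry of numbers. Germain, Rydin Myerson and Pezzi~\cite{GRMP} subsequently proved an $\varepsilon$-removal theorem for those bounds and, for $n = 3$, reached every exponent below $1/2$. These arguments are considerably more involved than the one below.

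Apart from textbook facts, two results are quoted: the euclidean inequality of~\cite{KRS} and, as in~\cite{Hickman, GRM, GRMP}, the decoupling theorem of Bourgain and Demeter~\cite{BD}. The proof is simpler than that of~\cite{Hickman} in three respects.
\begin{itemize}
    \item There are no Weyl sums. To pass beyond $1/3$, Hickman finds cancellation in the kernel, which requires M\"uller's multidimensional estimate and a non-degeneracy lemma for Hessians of higher derivatives of the phase. Here the kernel is only ever summed in absolute value. The gain comes from setting aside a few frequencies, which are counted by hand.
    \item The equivalence theorem of~\cite{BSSY} is not used. Cutting off the \emph{input} of the resolvent to a cube produces a local term which is simply the euclidean resolvent. Thus no multiplier has to be smoothed or mollified, and the Stein--Tomas theorem need not be transferred to $\T^n$.
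    \item Decoupling is brought to the torus by one application of the Hausdorff--Young inequality. The frequencies are never moved onto a sphere, so the accompanying limiting and Taylor series arguments disappear.
\end{itemize}

Several ideas are borrowed. The scheme of interpolating a decoupling bound against a kernel bound is Hickman's. Separating a local term from the periodised kernel goes back to~\cite{Shen, BSSY}, and the treatment of the remainder is in the spirit of Hlawka~\cite{Hlawka}; see also~\cite{BHSS} for related decompositions of the resolvent. Handling caps which are rich in lattice points separately is the strategy of~\cite{GRM}. Lemma~\ref{counting lemma} below is an elementary substitute for the cap count in that paper, and rests on the observation, familiar from the work of Jarn\'ik~\cite{Jarnik}, that lattice points close to a short arc are collinear.

The remaining sections are arranged in the following way.
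\begin{itemize}
    \item In \S\ref{euclidean section} the resolvent is compared with its euclidean counterpart.
    \item In \S\ref{proof section} decoupling is applied and Theorem~\ref{main theorem} is proved.
    \item In \S\ref{counting section} the counting lemma is added to obtain Theorem~\ref{refined theorem}.
\end{itemize}

\begin{notation}
An exponent $0 < \beta < 1$ is fixed throughout, and
\begin{equation*}
    p := \frac{2n}{n-2}, \qquad q := \frac{2(n+1)}{n-1}, \qquad \rho := \lambda^{-\beta}, \qquad s := (\rho\lambda)^{1/2}.
\end{equation*}
Constants implied by $\lesssim$, $\sim$ and $O(\,\cdot\,)$ may depend on $n$, $\beta$ and any subscripts, but never on $\lambda$ or $\mu$. Primes denote conjugate exponents and $\|U\|_{a \to b}$ is the norm of $U \colon L^a(\T^n) \to L^b(\T^n)$. The operator $h(D)$ multiplies $e^{2\pi i k \cdot x}$ by $h(k)$. An \emph{$s$-ball} is any ball in $\R^n$ of radius $s$.
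\end{notation}

\section{Comparison with the euclidean resolvent}\label{euclidean section}

Suppose $\lambda \geq 1$ and $|\mu| \geq \rho$. Taking complex conjugates if necessary, one may assume $\mu \geq \rho$. The task is to show that $\|T\|_{p' \to p} \lesssim 1$ for the relevant values of $\beta$, where
\begin{equation*}
    T := (\Delta_{\T^n} + z)^{-1} = m(D), \qquad m(k) := (z - 4\pi^2|k|^2)^{-1}.
\end{equation*}

\subsection*{The euclidean kernel}
Let $G_z \in L^1(\R^n)$ be the convolution kernel of $(\Delta_{\R^n} + z)^{-1}$. The following bounds are contained in~\cite[Theorems 2.2 and 2.3]{KRS}. The power of $|z|$ comes from scaling; see also~\cite{Frank}.

\begin{theorem}[Kenig--Ruiz--Sogge~\cite{KRS}]\label{KRS theorem}
Uniformly in $z \in \C \setminus [0,\infty)$,
\begin{equation*}
    \|G_z \ast F\|_{L^p(\R^n)} \lesssim \|F\|_{L^{p'}(\R^n)}, \qquad
    \|G_z \ast F\|_{L^q(\R^n)} \lesssim |z|^{-\frac{1}{n+1}} \|F\|_{L^{q'}(\R^n)}.
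\end{equation*}
\end{theorem}

Put $\kappa := \mu - i\lambda$, so that $\kappa^2 = -z$. In terms of the modified Bessel function $K_{\nu}$,
\begin{equation*}
    G_z(x) = -(2\pi)^{-\frac n2} (\kappa/|x|)^{\frac{n-2}{2}} K_{\frac{n-2}{2}}(\kappa|x|).
\end{equation*}
Recall that $|K_{\nu}(w)| \lesssim_{\nu} |w|^{-1/2} e^{-\operatorname{Re} w}$ when $\operatorname{Re} w > 0$ and $|w| \geq 1/2$ (see~\cite[\S7.23]{Watson}). For $|x| \geq 1/2$ this gives
\begin{equation}\label{kernel bound}
    |G_z(x)| \lesssim |\kappa|^{\frac{n-3}{2}} |x|^{-\frac{n-1}{2}} e^{-\mu|x|} \lesssim \lambda^{\frac{n-3}{2}} |x|^{-\frac{n-1}{2}} e^{-\rho|x|/2},
\end{equation}
because $|\kappa| \leq \lambda(1+\mu)$ and $e^{-\mu|x|} \leq e^{-\mu/4} e^{-\rho|x|/2}$.

\subsection*{The local term}
If a function $f$ on $\T^n$ is regarded as a periodic function on $\R^n$, then $Tf = G_z \ast f$, as one sees by testing on exponentials. Define an operator on the torus by
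\begin{equation*}
    \Tloc f(x) := G_z \ast (\chi_{[-1,1]^n} f)(x) \qquad \textrm{for $x \in [-1/2, 1/2)^n$.}
\end{equation*}
This operator is not translation invariant, but only its linearity will matter. Since $|z| \geq \lambda^2$, Theorem~\ref{KRS theorem} immediately yields
\begin{equation}\label{local bounds}
    \|\Tloc\|_{p' \to p} \lesssim 1, \qquad \|\Tloc\|_{q' \to q} \lesssim \lambda^{-\frac{2}{n+1}}.
\end{equation}
The difference $(T - \Tloc)f(x)$ is the integral of $G_z(x-y)f(y)$ over $y \notin [-1,1]^n$, and there $|x - y| \geq 1/2$. Hence, by periodicity and~\eqref{kernel bound},
\begin{equation}\label{tail bound}
    \|T - \Tloc\|_{1 \to \infty} \leq \sup_{x \in \R^n} \sum_{\substack{k \in \Z^n \\ |x+k| \geq 1/2}} |G_z(x+k)|
    \lesssim \lambda^{\frac{n-3}{2}} \rho^{-\frac{n+1}{2}} = s^{-2} (\lambda/s)^{n-1}.
\end{equation}
Together, \eqref{local bounds} and~\eqref{tail bound} prove~\eqref{resolvent} for $\lambda$ in any bounded range. From now on $\lambda$ is taken to be large, depending on $n$ and $\beta$.

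\section{The proof of Theorem~\ref{main theorem}}\label{proof section}

The remainder $T - \Tloc$ will be controlled by interpolating~\eqref{tail bound} with an $L^{q'} \to L^q$ bound. With \S\ref{counting section} in mind, the latter is formulated for a general set of frequencies.

\subsection*{Decoupling on a single shell}
Write $A(r,t) := \{\xi \in \R^n : ||\xi| - r| < t\}$. After a dilation, \cite[Theorem 1.1]{BD} for the sphere reads as follows.

\begin{theorem}[Bourgain--Demeter~\cite{BD}]\label{decoupling theorem}
Let $r \sim \lambda$. There is a boundedly overlapping cover of $A(r,2\rho)$ by caps $\theta$ of diameter $O(s)$ such that, for all $\delta > 0$ and all $F$ with Fourier support in $A(r, 2\rho)$,
\begin{equation*}
    \|F\|_{L^q(\R^n)} \lesssim_{\delta} \lambda^{\delta} \Big( \sum_{\theta} \|F_{\theta}\|_{L^q(\R^n)}^2 \Big)^{1/2}, \qquad \textrm{where } \hat{F}_{\theta} := \chi_{\theta}\hat{F}.
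\end{equation*}
\end{theorem}

\begin{corollary}\label{shell corollary}
If $r \sim \lambda$ and $S \subseteq \Z^n \cap A(r,\rho)$ has $O(N)$ points in every $s$-ball, then $\|\chi_S(D)\|_{2 \to q} \lesssim_{\delta} \lambda^{\delta} N^{\frac{1}{n+1}}$ for all $\delta > 0$.
\end{corollary}

\begin{proof}
Given $f(x) = \sum_{k \in S} a_k e^{2\pi i k \cdot x}$, let $F := f \cdot \check{\chi}_{B(0,\rho)}$. Then $\hat{F} = \sum_{k \in S} a_k \chi_{B(k,\rho)}$ is supported in $A(r,2\rho)$ and, the balls being disjoint, $\|\hat{F}\|_2 \sim \rho^{n/2}\|f\|_{L^2(\T^n)}$. Each $\hat{F}_{\theta}$ vanishes off a set of measure $O(N\rho^n)$. As $\frac{1}{q'} = \frac12 + \frac{1}{n+1}$, the Hausdorff--Young and H\"older inequalities give
\begin{equation*}
    \|F_{\theta}\|_{q} \leq \|\hat{F}_{\theta}\|_{q'} \lesssim (N\rho^n)^{\frac{1}{n+1}} \|\hat{F}_{\theta}\|_2.
\end{equation*}
On the other hand, $\check{\chi}_{B(0,\rho)} \gtrsim \rho^n$ on $B(0, 1/(6\rho))$, a ball containing $\gtrsim \rho^{-n}$ disjoint period cubes. By Theorem~\ref{decoupling theorem}, therefore,
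\begin{equation*}
    \rho^{n/q'} \|f\|_{L^q(\T^n)} \lesssim \|F\|_{L^q(\R^n)} \lesssim_{\delta} \lambda^{\delta} N^{\frac{1}{n+1}} \rho^{n/q'} \|f\|_{L^2(\T^n)}. \qedhere
\end{equation*}
\end{proof}

\subsection*{Summing the shells}
By a \emph{shell} is meant one of the sets
\begin{equation*}
    S_{\ell} := \Big\{ k \in \Z^n : \ell\rho \leq |k| - \frac{\lambda}{2\pi} < (\ell+1)\rho \Big\}, \qquad \ell \in \Z, \quad |\ell|\rho \leq \frac{\lambda}{4\pi}.
\end{equation*}
A shell has $O(s^{n-1})$ points in any $s$-ball, since the unit cubes centred at these points lie within distance $O(1)$ of a spherical cap of diameter $O(s)$. Factorising the difference of squares, $|m(k)|^{-1} \gtrsim \big(\rho + \big||k| - \frac{\lambda}{2\pi}\big|\big)(\lambda + |k|)$, and so
\begin{equation}\label{multiplier bound}
    |m(k)| \lesssim
    \begin{cases}
        s^{-2}(1 + |\ell|)^{-1} & \textrm{if $k \in S_{\ell}$,} \\
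        (\lambda + |k|)^{-2} & \textrm{if $k$ lies in no shell.}
    \end{cases}
\end{equation}
For $E \subseteq \Z^n$ write $T_E := (\chi_E m)(D)$.

\begin{corollary}\label{resolvent corollary}
Let $N \geq s^{n+1}/\lambda$ and suppose each $E \cap S_{\ell}$ has $O(N)$ points in every $s$-ball. Then, for all $\delta > 0$,
\begin{equation*}
    \|T_E\|_{q' \to q} + \|\Tloc\|_{q' \to q} \lesssim_{\delta} s^{-2} (\lambda^{\delta} N)^{\frac{2}{n+1}}.
\end{equation*}
In particular, this holds for every $E$ with $N = s^{n-1}$.
\end{corollary}

\begin{proof}
With $P := \chi_{E \cap S_{\ell}}(D)$ one has $T_{E \cap S_{\ell}} = P\, T_{S_{\ell}} P$. Thus Corollary~\ref{shell corollary}, its dual and~\eqref{multiplier bound} imply that
\begin{equation*}
    \|T_{E \cap S_{\ell}}\|_{q' \to q} \leq \|P\|_{2 \to q}^2 \|T_{S_{\ell}}\|_{2 \to 2} \lesssim_{\delta} (1 + |\ell|)^{-1} s^{-2} (\lambda^{\delta/2} N)^{\frac{2}{n+1}}.
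\end{equation*}
Summation in $\ell$ costs a factor $O(\log\lambda)$, which is acceptable. By the Hausdorff--Young and H\"older inequalities, $\|h(D)\|_{q' \to q} \leq \|h\|_{\ell^{(n+1)/2}}$ for any multiplier $h$. The frequencies lying in no shell therefore contribute at most a constant times
\begin{equation*}
    \Big( \sum_{k \in \Z^n} (\lambda + |k|)^{-(n+1)} \Big)^{\frac{2}{n+1}} \lesssim \lambda^{-\frac{2}{n+1}} \leq s^{-2} N^{\frac{2}{n+1}}.
\end{equation*}
By~\eqref{local bounds}, the operator $\Tloc$ obeys the same bound. The final assertion follows from the count above, since $s^2 \leq \lambda$.
\end{proof}

\subsection*{Proof of the resolvent bound}
The Riesz--Thorin theorem, with weights $\frac{q}{p} = \frac{(n+1)(n-2)}{n(n-1)}$ and $1 - \frac{q}{p} = \frac{2}{n(n-1)}$, shows that a linear operator $U$ with
\begin{equation*}
    \|U\|_{q' \to q} \lesssim s^{-2} X^{\frac{2}{n+1}} \qquad \textrm{and} \qquad \|U\|_{1 \to \infty} \lesssim s^{-2} Y
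\end{equation*}
satisfies
\begin{equation}\label{interpolation}
    \|U\|_{p' \to p}^{n(n-1)/2} \lesssim s^{-n(n-1)} X^{n-2} Y.
\end{equation}

\begin{proof}[Proof (of Theorem~\ref{main theorem})]
One may assume $\varepsilon < 1/3$. Take $\beta := 1/3 - \varepsilon$, so that $\lambda/s^3 = \lambda^{-3\varepsilon/2}$. By Corollary~\ref{resolvent corollary} with $E = \Z^n$ and by~\eqref{tail bound}, inequality~\eqref{interpolation} applies to $T - \Tloc$ with $X = \lambda^{\delta}s^{n-1}$ and $Y = (\lambda/s)^{n-1}$. The result is
\begin{equation}\label{one third}
    \|T - \Tloc\|_{p' \to p}^{n(n-1)/2} \lesssim_{\delta} \lambda^{(n-2)\delta} (\lambda/s^3)^{n-1},
\end{equation}
and the right-hand side is at most $1$ for $\delta = \varepsilon$. In view of~\eqref{local bounds}, the theorem follows.
\end{proof}

\section{Improvements via collinear lattice points}\label{counting section}

The bound~\eqref{one third} ceases to be useful once $s^3$ is smaller than $\lambda$. At this same threshold, however, lattice points in suitable planar sections of a cap are forced onto a line. As a consequence, the count $N = s^{n-1}$ can be improved after a small set of frequencies is removed.

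\begin{lemma}\label{counting lemma}
Let $\beta > 1/3$ and $1 \leq L \leq s$. Every shell $S_{\ell}$ has a subset $E_{\ell}$ with
\begin{equation*}
    \#E_{\ell} \lesssim (s^3/L^2)^{n-1}
\end{equation*}
such that $S_{\ell} \setminus E_{\ell}$ has $O(Ls^{n-2})$ points in every $s$-ball.
\end{lemma}

Granted the lemma, the refined estimate takes two applications of~\eqref{interpolation}.

\begin{proof}[Proof (of Theorem~\ref{refined theorem})]
Take $\beta := 3/8$, so that $s = \lambda^{5/16}$. Apply Lemma~\ref{counting lemma} with $L := \lambda^{1/6}$, put $E := \bigcup_{\ell} E_{\ell}$ and fix $\delta := 1/(48n)$. Decompose
\begin{equation*}
    T = \Tloc + T_E + U.
\end{equation*}
The first term is bounded by~\eqref{local bounds}. For the second, \eqref{multiplier bound} gives
\begin{equation}\label{exceptional kernel}
    \|T_E\|_{1 \to \infty} \leq \sum_{k \in E} |m(k)| \lesssim s^{-2} (s^3/L^2)^{n-1} \log\lambda,
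\end{equation}
while Corollary~\ref{resolvent corollary} permits $X = \lambda^{\delta}s^{n-1}$. As $s/L^2 = \lambda^{-1/48}$, it follows from~\eqref{interpolation} that
\begin{equation*}
    \|T_E\|_{p' \to p}^{n(n-1)/2} \lesssim \lambda^{(n-2)\delta} (s/L^2)^{n-1} \log\lambda \lesssim 1.
\end{equation*}

The third term can be written in two ways:
\begin{equation*}
    U = T_{\Z^n \setminus E} - \Tloc = (T - \Tloc) - T_E.
\end{equation*}
Since $s^3 \leq \lambda$, Corollary~\ref{resolvent corollary} applies to the first expression with $N = Ls^{n-2}$, and permits $X = \lambda^{\delta}Ls^{n-2}$. Since $s^3/L^2 = \lambda^{29/48}$ and $\lambda/s = \lambda^{33/48}$, the bounds~\eqref{tail bound} and~\eqref{exceptional kernel}, applied to the second expression, permit $Y = (\lambda/s)^{n-1}$. Finally, $L/s = \lambda^{-7/48}$ and $\lambda/s^3 = \lambda^{3/48}$, so~\eqref{interpolation} yields
\begin{equation*}
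    \|U\|_{p' \to p}^{n(n-1)/2} \lesssim \lambda^{(n-2)\delta} (L/s)^{n-2} (\lambda/s^3)^{n-1} = \lambda^{(n-2)\delta - (4n-11)/48} \leq 1
\end{equation*}
for every $n \geq 3$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{counting lemma})]
Cover $S_{\ell}$ by $2n$ pieces, according to the position and sign of a coordinate of largest modulus. It is enough to find an exceptional set for each piece and take the union. By symmetry, only
\begin{equation*}
    S := \{ k \in S_{\ell} : k_n = \max_i |k_i| \}
\end{equation*}
need be considered; here $k_n \sim \lambda$. Let $e_1, \dots, e_n$ be the standard basis. For $k \in S$ and $1 \leq j < n$ define
\begin{equation*}
    V_j(k) := \{ u \in \Z e_j + \Z e_n : |u| \leq 2s \textrm{ and } k + u \in S \},
\end{equation*}
and call $k$ \emph{exceptional} if $\#V_j(k) > 2L + 1$ for every $j < n$.

Fix an $s$-ball $B$ and an index $j < n$. The lattice points of $B$ lie in $O(s^{n-2})$ cosets of $\Z e_j + \Z e_n$. If a coset contains some $k \in S \cap B$ with $\#V_j(k) \leq 2L+1$, then it contains at most $2L+1$ points of $S \cap B$ altogether. Summing over the cosets and over $j$, one finds that $B$ contains $O(Ls^{n-2})$ non-exceptional points of $S$.

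To count the exceptional points, let $k$ be one of them and let $j < n$. Every $u \in V_j(k)$ satisfies
\begin{equation}\label{almost tangent}
    2k \cdot u = |k+u|^2 - |k|^2 - |u|^2 = O(\rho\lambda + s^2) = O(s^2).
\end{equation}
Consequently, for $u, v \in V_j(k)$,
\begin{equation*}
    u_j v_n - u_n v_j = \frac{u_j (k \cdot v) - v_j (k \cdot u)}{k_n} = O(s^3/\lambda).
\end{equation*}
As $\beta > 1/3$ and $\lambda$ is large, this integer must vanish. Thus $V_j(k)$ consists of integer multiples of a single primitive vector $w = be_j - ae_n$, where one may take $b \geq 0$. There are more than $2L+1$ of these multiples, so $tw \in V_j(k)$ for some $|t| > L$. Dividing $|tw| \leq 2s$ and~\eqref{almost tangent} by $|t|$,
\begin{equation*}
    b \leq 2s/L \qquad \textrm{and} \qquad |bk_j - ak_n| \lesssim s^2/L.
\end{equation*}
In particular $|bk_j - ak_n| < k_n$. Since $|k_j| \leq k_n$, this forces $|a| \leq b$, and hence $b \geq 1$. It follows that
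\begin{equation*}
    \Big| \frac{k_j}{k_n} - \frac{a}{b} \Big| \lesssim \frac{s^2}{bL} \cdot \frac{1}{\lambda}, \qquad \textrm{where } \frac{s^2}{bL} \geq \frac{s}{2} \geq 1.
\end{equation*}
Letting $a$ and $b$ vary, each ratio $k_j/k_n$ is confined to a fixed family of
\begin{equation*}
    O\Big( \sum_{1 \leq b \leq 2s/L} (2b+1)\frac{s^2}{bL} \Big) = O(s^3/L^2)
\end{equation*}
intervals of length $1/\lambda$. The vector $\omega := (k_1, \dots, k_{n-1})/k_n$ therefore lies in one of $O((s^3/L^2)^{n-1})$ cubes of side $1/\lambda$. Now $k = |k|\,(\omega,1)/|(\omega,1)|$, and $|k| \sim \lambda$ varies by at most $\rho \leq 1$ over the shell. Hence each cube determines $k$ to within distance $O(1)$, and so accounts for $O(1)$ exceptional points.
\end{proof}

\end{document}
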